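\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.03in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\Pp}{\mathcal P_2}
\newcommand{\Pb}{\mathcal P_{\mathrm b}}
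\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Geo}{\operatorname{Geo}}
\newcommand{\supp}{\operatorname{spt}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\dist}{\mathsf d}
\renewcommand{\d}{\,\mathrm d}
\newcommand{\D}{\mathrm D}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bpi}{\boldsymbol\pi}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\RCD}{\mathrm{RCD}}

\title{{\bfseries Perturbed Barycenters in $\CD(K,\infty)$ Spaces:}\\[0.35em]
{\Large\normalfont Strict Convexity, Optimal Maps, and Essential Non-Branching\par}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the Monge problem between absolutely continuous measures on every
infinitesimally strictly convex $\CD(K,\infty)$ space.  The optimal coupling is
unique and is induced by a map.  There is exactly one absolutely continuous
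Wasserstein geodesic, and its densities satisfy the curvature inequality
pointwise.  No non-branching hypothesis, dimension bound, local compactness, or
linearity of the heat flow is used.  The proof selects two-point barycenters by
perturbing the entropy with a Lipschitz potential.  On a general $\CD(K,\infty)$
space, it shows that these conclusions are equivalent to a first-order condition.

We also prove essential non-branching for compact $\CD(K,\infty)$ spaces whose
cotangent norms are uniformly smooth of power type, provided that the measure of
small balls does not decay doubly exponentially.  Without such additional
assumptions, we do not decide whether a second, singular geodesic can exist.
\end{abstract}

\begingroup
\hypersetup{linkcolor=black}
\tableofcontents
\endgroup

\section{Introduction}

\paragraph{Background and motivation.}

By the theorems of Brenier and McCann \cite{Brenier,McCann}, the quadratic
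transport problem on a Riemannian manifold has a unique solution when the source
is absolutely continuous, and this solution is a map.  It is a basic question
whether a synthetic lower Ricci bound gives the same result.  The condition
$\CD(K,\infty)$ of Lott--Villani and Sturm \cite{LottVillani,SturmI} asks for
convexity of the entropy along just one Wasserstein geodesic between two
measures.  It therefore says nothing directly about the other geodesics.

The known positive answers add a hypothesis on geodesics.  Gigli treated
non-branching spaces \cite{GigliMaps}, and Ambrosio--Rajala imposed a
non-branching condition on tangents \cite{AmbrosioRajala}.  Rajala--Sturm assumed
convexity along every geodesic and deduced essential non-branching
\cite{RajalaSturm}.  Cavalletti--Mondino and Kell took essential non-branching as
their starting point \cite{CavallettiMondino,Kell}.  Schultz obtained existence of
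maps under the very strict $\CD(K,\infty)$ condition, and asked whether that
condition follows from $\CD(K,\infty)$ \cite[Question~2]{Schultz}.  The existence
of maps without a non-branching assumption is listed as an open problem in
\cite{RajalaSchultz}.

Some assumption is needed.  Uniqueness fails in $(\R^2,\|\cdot\|_\infty)$, and
Magnabosco found a $\CD(0,\infty)$ subset of this plane in which a segment opens
into a two-dimensional region \cite{Magnabosco}.  In both examples the unit ball
has flat faces.  What remains of the problem is whether flat faces are the only
obstruction.  In the dimension-free setting, the only condition on the Sobolev
norm previously known to suffice is infinitesimal Hilbertianity.  There the
convexity along all geodesics comes from the evolution variational inequality for
the linear heat flow \cite{AGSRCD,AGMR}; see also \cite{GigliRajalaSturm}.  This
route is closed for Finsler structures, since the heat flow of a non-Euclidean
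Minkowski space is not contractive \cite{OhtaSturm}.

Our starting point is an idea of Han and Liu \cite[Proposition~2.2]{HanLiu}.  They
assume an entropy inequality at \emph{some} barycenter of every finite family of
measures.  They then perturb the barycenter problem so that its solution is forced
towards a prescribed barycenter, and conclude that the inequality holds at
\emph{every} barycenter.  Their perturbation adds a marginal.  It needs the
inequality for at least three measures, which they show to be closely tied to
Hilbertian geometry.  Here only the two-point inequality is available.  We perturb
by a Lipschitz potential instead, and prove that strict convexity of the tangent
norms lets the two-point inequality survive the perturbation.

\subsection*{Setting and conventions}

Throughout, $(X,\dist)$ is a complete separable geodesic space and $\mm$ is a
locally finite Borel measure with $\supp\mm=X$.  We denote by $\Pp(X)$ the
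quadratic Wasserstein space, and by $\Pb(X)$ the set of probability measures with
bounded support and bounded density with respect to $\mm$.  The entropy is
$\Ent(\rho\mm)=\int\rho\log\rho\d\mm$, with $\Ent(\mu)=+\infty$ if
$\mu\not\ll\mm$.  We put $K_-=\max\{-K,0\}$.

\paragraph{Geodesics and two-point barycenters.}

Let $\Geo(X)$ be the space of constant-speed geodesics $\gamma:[0,1]\to X$, with
length $\ell(\gamma)$ and evaluation maps $e_t$.  A probability measure $\bpi$ on
$\Geo(X)$ is an \emph{optimal dynamical plan} if $(e_0,e_1)_\#\bpi$ is an optimal
coupling.  The $W_2$-geodesics are exactly the curves $(e_t)_\#\bpi$ obtained from
such plans.  Optimality is preserved by restriction to a time interval and by
multiplication by a bounded probability density; see
\cite{AmbrosioGigli,Villani}.  A geodesic, or a plan representing it, is called
\emph{regular} if its endpoints have bounded support and
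$(e_t)_\#\bpi\le C\mm$ for some $C$ and all $t\in[0,1]$.

For $\mu_0,\mu_1\in\Pp(X)$ and $0<t<1$, set
\begin{equation}\label{eq:excess}
 \cE(\nu):=\frac{W_2^2(\nu,\mu_0)}{2t}+\frac{W_2^2(\nu,\mu_1)}{2(1-t)}
 -\frac{W_2^2(\mu_0,\mu_1)}2\ge0,
 \qquad
 \cI_t(\mu_0,\mu_1):=\{\nu\in\Pp(X):\cE(\nu)=0\}.
\end{equation}
Thus $\cI_t(\mu_0,\mu_1)$ is the set of barycenters of $\mu_0,\mu_1$ with weights
$1-t,t$.  It is closed, it is convex under mixtures, and it consists of the
time-$t$ points of geodesics from $\mu_0$ to $\mu_1$.  If the endpoints have
bounded support, all these geodesics are supported in one bounded set.

\paragraph{Curvature-dimension condition.}

Write
\[
 \mathsf C_t(\mu_0,\mu_1):=(1-t)\Ent(\mu_0)+t\Ent(\mu_1)
 -\frac K2t(1-t)W_2^2(\mu_0,\mu_1).
\]
The space satisfies $\CD(K,\infty)$ if any two measures of finite entropy in
$\Pp(X)$ are joined by a geodesic with
\begin{equation}\label{eq:cd}
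 \Ent(\mu_t)\le\mathsf C_t(\mu_0,\mu_1)\qquad\text{for all }t\in[0,1].
\end{equation}
The condition is \emph{strong} if \eqref{eq:cd} holds along all such geodesics.
The space is \emph{essentially non-branching} if each optimal dynamical plan with
absolutely continuous endpoints is concentrated on a set of geodesics no two of
which share a nontrivial initial segment.

Under $\CD(K,\infty)$ one has $\mm(B_r(o))\le Ce^{cr^2}$
\cite[Theorem~4.24]{SturmI}.  Hence $\Ent$ is lower semicontinuous on $\Pp(X)$ and
never equals $-\infty$, and each closed bounded set $B$ has finite measure.  We use
the following standard consequences for probability measures supported in $B$.
Their entropy is at least $-\log\mm(B)$.  The sublevel sets of the entropy are
$W_2$-compact.  Finally, if $\mu_j\le C\mm$ and $\mu_j\to\mu$ in $W_2$, then
\begin{equation}\label{eq:weak}
 \int g\d\mu_j\to\int g\d\mu\qquad\text{for every }g\in L^\infty(\mm|_B).
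\end{equation}

\paragraph{Infinitesimal strict convexity.}

If $g$ is Lipschitz on bounded sets, $|\D g|$ denotes its minimal $2$-weak upper
gradient, defined locally \cite{AGSCalculus,GigliDifferential}.  It is a seminorm
in $g$, in the almost everywhere sense.  It is bounded by the ascending slope
$\limsup_{z\to x}(g(z)-g(x))_+/\dist(z,x)$.  For every regular plan $\bpi$,
\begin{equation}\label{eq:ug}
 |g(\gamma_s)-g(\gamma_0)|\le\ell(\gamma)\int_0^s|\D g|(\gamma_r)\d r
 \qquad\text{for $\bpi$-almost every $\gamma$}.
\end{equation}
Following Gigli \cite[Chapter~3]{GigliDifferential}, we call $X$
\emph{infinitesimally strictly convex} if
\begin{equation}\label{eq:isc}
 \lim_{\lambda\downarrow0}
 \frac{|\D(g+\lambda f)|^2+|\D(g-\lambda f)|^2-2|\D g|^2}{\lambda}=0
 \qquad\mm\text{-a.e.}
\end{equation}
We need this only for Lipschitz $f,g$ with bounded support.  By locality it then
holds for functions that are Lipschitz on bounded sets.  The quotient in
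\eqref{eq:isc} is nonnegative and nondecreasing in $\lambda$.  For a normed space,
\eqref{eq:isc} says that the squared dual norm is differentiable, that is, that the
norm is strictly convex.

\subsection*{Main results}

The first theorem is a Brenier--McCann theorem without any assumption on
geodesics.

\begin{maintheorem}\label{thm:A}
Let $(X,\dist,\mm)$ be an infinitesimally strictly convex $\CD(K,\infty)$ space,
and let $\mu_0,\mu_1\in\Pp(X)$ be absolutely continuous.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item There is a unique optimal coupling of $\mu_0$ and $\mu_1$, and it is induced
by a map.
\item There is a unique optimal dynamical plan $\bpi^*$ from $\mu_0$ to $\mu_1$
all of whose marginals $\mu_t=(e_t)_\#\bpi^*=\rho_t\mm$ are absolutely continuous.
For each $t\in[0,1]$, the map $e_t$ is injective on a set of full
$\bpi^*$-measure.  For $0<t<1$, the measure $\mu_t$ is the only absolutely
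continuous element of $\cI_t(\mu_0,\mu_1)$.
\item For each $t\in(0,1)$ and $\bpi^*$-almost every $\gamma$,
\begin{equation}\label{eq:pointwise}
 \log\rho_t(\gamma_t)\le(1-t)\log\rho_0(\gamma_0)+t\log\rho_1(\gamma_1)
 -\frac K2t(1-t)\ell(\gamma)^2.
\end{equation}
\end{enumerate}
\end{maintheorem}

Among normed spaces the hypothesis is necessary (Example~\ref{ex:norm}).  The
theorem gives a positive answer to Schultz's question for infinitesimally strictly
convex spaces (Remark~\ref{rem:strict}).  It also applies to limits of reversible
Finsler manifolds of unbounded dimension with a common uniform convexity constant
(Corollary~\ref{cor:limits}).

Strict convexity enters the proof only through the following property.

\begin{definition}[First-order uniqueness]\label{def:fou}
We say that $X$ has \emph{first-order uniqueness} if the following holds.  Let
$(\mu_s)$ and $(\mu^j_s)$, $j\ge1$, be regular geodesics with the same endpoints
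and a common density bound.  Let $0<t<1$ and $h_j\downarrow0$, and suppose that
$\mu^j_s=\mu_s$ for $s\le t-h_j$.  Then
\[
 \int f\d\mu^j_t-\int f\d\mu_t=o(h_j)
 \qquad\text{for every bounded Lipschitz function }f.
\]
\end{definition}

The bound $O(h_j)$ holds in every space.  The next theorem shows that, under
$\CD(K,\infty)$, improving it to $o(h_j)$ already forces the two geodesics to be
equal.

\begin{maintheorem}\label{thm:B}
For a $\CD(K,\infty)$ space, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.4em]
\item First-order uniqueness holds.
\item For all $\mu_0,\mu_1\in\Pb(X)$ and $0<t<1$, every
$\nu\in\cI_t(\mu_0,\mu_1)$ of finite entropy satisfies
$\Ent(\nu)\le\mathsf C_t(\mu_0,\mu_1)$.
\item Conclusions \textup{(i)--(iii)} of Theorem~\ref{thm:A} hold for all
absolutely continuous $\mu_0,\mu_1\in\Pp(X)$.
\end{enumerate}
\end{maintheorem}

To prove that (a) implies (b), we minimize $\Ent(\nu)+\int f\d\nu$ over the
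barycenters.  If the minimizer violates the entropy inequality, we replace a
geodesic through it on a time interval of length $\theta$.  This lowers the entropy
by a multiple of $\theta$ and changes $\int f\d\nu$ by only $o(\theta)$, a
contradiction.  Varying $f$ then reaches all barycenters of finite entropy.

Theorem~\ref{thm:A} leaves room for a second geodesic that passes through singular
measures.  We exclude it under quantitative assumptions.  For compact $X$, put
\[
 S(r):=1+\sup_{x\in X}\log\frac{\mm(X)}{\mm(B_r(x))}.
\]

\begin{maintheorem}\label{thm:C}
Let $(X,\dist,\mm)$ be a compact $\CD(K,\infty)$ space.  Suppose that, for some
$q\in(1,2]$ and $\Lambda<\infty$, all Lipschitz functions $f,g$ satisfy
\begin{equation}\label{eq:smooth}
 |\D(g+f)|^2+|\D(g-f)|^2\le2|\D g|^2
 +\Lambda\bigl(|\D g|+|\D f|\bigr)^{2-q}|\D f|^q\qquad\mm\text{-a.e.},
\end{equation}
and that
\begin{equation}\label{eq:volume}
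 \liminf_{r\downarrow0}r^{q-1}\log S(r)=0.
\end{equation}
Then two absolutely continuous probability measures are joined by exactly one
optimal dynamical plan.  The space is essentially non-branching and satisfies
strong $\CD(K,\infty)$.
\end{maintheorem}

Condition \eqref{eq:volume} allows infinite-dimensional spaces.  It holds, for
example, whenever $\mm(B_r(x))\ge\exp(-r^{-k})$ for some $k$, all $x$, and all
small $r$.

\subsection*{Beyond absolutely continuous geodesics}

Theorem~\ref{thm:A} settles the Monge problem between absolutely continuous
measures in the strictly convex case.  It does not settle essential non-branching,
whose definition also covers plans with singular intermediate marginals.  We do
not know whether such plans can occur on an infinitesimally strictly convex
$\CD(K,\infty)$ space, or whether \eqref{eq:volume} can be dropped from
Theorem~\ref{thm:C}.  By Theorem~\ref{thm:A}(i), any such plan must induce the same
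coupling as $\bpi^*$.

\subsection*{Organization}

Section~\ref{sec:barycenters} studies the perturbed barycenter problem.
Section~\ref{sec:maps} contains the proofs of Theorems~\ref{thm:A}
and~\ref{thm:B}, and Section~\ref{sec:enb} that of Theorem~\ref{thm:C}.  From now
on, $X$ is a $\CD(K,\infty)$ space.

\section{Perturbed barycenters}\label{sec:barycenters}

\subsection{Density bounds}

Rajala constructed geodesics with bounded densities under curvature-dimension
conditions \cite{Rajala}; see also \cite[Section~4]{AGMR}.  We need such a bound
for minimizers of a perturbed entropy, and give a direct proof.

\begin{lemma}\label{lem:density}
Let $\mu_0,\mu_1\in\Pb(X)$ satisfy $\mu_0,\mu_1\le M\mm$.  Suppose that all optimal
dynamical plans between them are concentrated on geodesics of length at most $D$.
Let $0<t<1$, and let $f$ be bounded and continuous.  Then
\[
 \nu\mapsto\Ent(\nu)+\int f\d\nu
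\]
has a unique minimizer $\nu_f$ on $\cI_t(\mu_0,\mu_1)$, and
$\nu_f\le Me^{K_-D^2/8+\osc f}\,\mm$.
\end{lemma}

\begin{proof}
By \eqref{eq:cd}, the functional is finite somewhere on $\cI_t(\mu_0,\mu_1)$.  It
is lower semicontinuous and strictly convex, with compact sublevel sets.  So the
minimizer $\nu=\rho\mm$ exists and is unique.  Choose an optimal dynamical plan
$\bpi$ from $\mu_0$ to $\mu_1$ with $(e_t)_\#\bpi=\nu$.  Put
\[
 g=\log\rho+f,\qquad M'=Me^{K_-D^2/8},\qquad I_p=\int e^{pg}\d\mm,
\]
where $e^{pg}=0$ on $\{\rho=0\}$.

Let $w\ge0$ be a bounded Borel function with $\int w\d\nu=1$.  The plan
$\bpi^w=(w\circ e_t)\bpi$ is optimal.  For $i=0,1$, its marginal at time $i$ is
$w_i\mu_i$, where $w_i$ is the conditional expectation of $w(\gamma_t)$ given
$\gamma_i$.  Jensen's inequality gives
$\Ent(w_i\mu_i)\le\log M+\int w\log w\d\nu$.  By \eqref{eq:cd}, there is an optimal
dynamical plan $\bpi'$ with the same endpoint marginals as $\bpi^w$ such that
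$\sigma=(e_t)_\#\bpi'=\varsigma\mm$ satisfies
\begin{equation}\label{eq:sigma}
 \Ent(\sigma)\le\log M'+\int w\log w\d\nu.
\end{equation}

For small $\varepsilon>0$, the measure $\bpi+\varepsilon(\bpi'-\bpi^w)$ is
nonnegative and has the same endpoint marginals and cost as $\bpi$.  Its marginal
at time $t$ therefore belongs to $\cI_t(\mu_0,\mu_1)$.  This marginal has finite
entropy and density $\rho_\varepsilon=\rho+\varepsilon(\varsigma-w\rho)$.  As
$\varepsilon\downarrow0$, the functions
$\varepsilon^{-1}(\rho_\varepsilon\log\rho_\varepsilon-\rho\log\rho)$ decrease to
$(1+\log\rho)(\varsigma-w\rho)$.  The limit is $-\infty$ on
$\{\rho=0<\varsigma\}$ and $0$ on $\{\rho=\varsigma=0\}$.  Minimality of $\nu$ and
monotone convergence show that $g\in L^1(\sigma)$ and
$\int gw\d\nu\le\int g\d\sigma$.

Suppose that $p\ge1$ and $I_p<\infty$.  Jensen's inequality gives
$p\int g\d\sigma\le\Ent(\sigma)+\log I_p$.  With \eqref{eq:sigma}, we obtain
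\[
 p\int gw\d\nu-\int w\log w\d\nu\le\log(M'I_p).
\]
Take $w=e^{p\min\{g,k\}}/Z_k$, where $Z_k=\int e^{p\min\{g,k\}}\d\nu$.  The
left-hand side is then at least $\log Z_k$.  Letting $k\to\infty$ yields
$\int e^{pg}\rho\d\mm\le M'I_p$.  Since $\rho=e^{g-f}$, it follows that
\[
 I_{p+1}\le M'e^{\sup f}I_p.
\]
Now $I_1=\int e^f\d\nu<\infty$.  Iterating and taking $p$-th roots gives
$e^g\le M'e^{\sup f}$ almost everywhere, and hence $\rho\le M'e^{\osc f}$.
\end{proof}

The case $f=0$ recovers Rajala's geodesics in the form needed below.

\begin{corollary}\label{cor:regular}
Under the assumptions of Lemma~\ref{lem:density}, there is a regular geodesic
$(\mu_s)$ from $\mu_0$ to $\mu_1$ that satisfies \eqref{eq:cd} and
$\mu_s\le Me^{K_-D^2/6}\mm$ for all $s$.
\end{corollary}

\begin{proof}
Define $\mu_s$ at dyadic times by repeatedly inserting the midpoint of least
entropy between two neighbors.  An optimal dynamical plan between neighbors at time
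distance $2^{-k}$ extends, by concatenation, to one from $\mu_0$ to $\mu_1$.  Its
geodesics thus have length at most $2^{-k}D$.  Lemma~\ref{lem:density} and
$\sum_{k\ge0}4^{-k}/8=1/6$ give the density bound.

By $\CD(K,\infty)$, the value of
$\Ent(\mu_s)-\frac K2s^2W_2^2(\mu_0,\mu_1)$ at each inserted time is at most the
average of its values at the two neighbors.  By induction, \eqref{eq:cd} holds at
dyadic times.  The curve extends continuously to a geodesic, and both bounds pass
to the limit.
\end{proof}

\subsection{The inequality for every barycenter of finite entropy}

Shortening a geodesic by inserting good intermediate points is familiar from
local-to-global arguments \cite{SturmI,BacherSturm}.  We apply it to the perturbed
minimizer, on a time interval that shrinks to a point.

\begin{proposition}[Perturbed minimizers]\label{prop:perturbed}
Assume first-order uniqueness.  Let $\mu_0,\mu_1\in\Pb(X)$ and $0<t<1$, and let $f$
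be bounded and Lipschitz.  Then $\Ent(\nu_f)\le\mathsf C_t(\mu_0,\mu_1)$.
\end{proposition}

\begin{proof}
Write $\nu=\nu_f$, $W=W_2(\mu_0,\mu_1)$, and $c=\mathsf C_t(\mu_0,\mu_1)$.  By
Lemma~\ref{lem:density}, $\nu\in\Pb(X)$.  Join $\mu_0$ to $\nu$ and $\nu$ to
$\mu_1$ by geodesics from Corollary~\ref{cor:regular}.  Their concatenation is a
regular geodesic $(\mu_s)_{s\in[0,1]}$ with $\mu_t=\nu$.

For $0<\theta<1$, put $a=(1-\theta)t$ and $b=t+\theta(1-t)$.  Then $b-a=\theta$ and
$t=(1-t)a+tb$.  Inequality \eqref{eq:cd} on the two parts gives
\begin{align*}
 \Ent(\mu_a)&\le\theta\Ent(\mu_0)+(1-\theta)\Ent(\nu)
 -\frac K2\theta(1-\theta)t^2W^2,\\
 \Ent(\mu_b)&\le\theta\Ent(\mu_1)+(1-\theta)\Ent(\nu)
 -\frac K2\theta(1-\theta)(1-t)^2W^2.
\end{align*}
On $[a,b]$, replace $(\mu_s)$ by a geodesic from Corollary~\ref{cor:regular}.  We
obtain a regular geodesic $(\mu^\theta_s)$ from $\mu_0$ to $\mu_1$, with a density
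bound independent of $\theta$, such that
\begin{equation}\label{eq:gain}
\begin{split}
 \Ent(\mu^\theta_t)
 &\le(1-t)\Ent(\mu_a)+t\Ent(\mu_b)-\frac K2t(1-t)\theta^2W^2\\
 &\le(1-\theta)\Ent(\nu)+\theta c.
\end{split}
\end{equation}
The second line uses $(1-t)t^2+t(1-t)^2=t(1-t)$.

Since $\mu^\theta_t\in\cI_t(\mu_0,\mu_1)$, minimality of $\nu$ and \eqref{eq:gain}
imply
\[
 \theta\bigl(\Ent(\nu)-c\bigr)\le\Ent(\nu)-\Ent(\mu^\theta_t)
 \le\int f\d\mu^\theta_t-\int f\d\mu_t.
\]
The two geodesics agree up to time $t-\theta t$.  By first-order uniqueness, the
right-hand side is $o(\theta)$.  Hence $\Ent(\nu)\le c$.
\end{proof}

We now use the perturbation to reach a prescribed barycenter, in the spirit of
\cite[Proposition~2.2]{HanLiu}.

\begin{proposition}\label{prop:every}
In Theorem~\ref{thm:B}, condition \textup{(a)} implies condition \textup{(b)}.
\end{proposition}

\begin{proof}
Let $B$ be a closed bounded set that supports all elements of
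$\cI_t(\mu_0,\mu_1)$.  The set
\[
 \mathcal C=\{\sigma\in\cI_t(\mu_0,\mu_1):
 \Ent(\sigma)\le\mathsf C_t(\mu_0,\mu_1)\}
\]
is convex and compact.  Suppose that $\nu\in\cI_t(\mu_0,\mu_1)\setminus\mathcal C$
has finite entropy.  Apply the Hahn--Banach theorem in the duality between finite
measures and bounded Lipschitz functions.  It gives a bounded Lipschitz $f$ with
$\int f\d\sigma\ge\int f\d\nu+1$ for all $\sigma\in\mathcal C$.

For each $\lambda>0$, Proposition~\ref{prop:perturbed} shows that
$\nu_{\lambda f}\in\mathcal C$.  Comparing this minimizer with $\nu$, we find
\[
 \Ent(\nu)\ge\Ent(\nu_{\lambda f})
 +\lambda\Bigl(\int f\d\nu_{\lambda f}-\int f\d\nu\Bigr)
 \ge\lambda-\log\mm(B).
\]
This is false for large $\lambda$.
\end{proof}

\section{Optimal maps and strict convexity}\label{sec:maps}

\subsection{Conditional entropy along regular plans}

Rajala and Sturm detect branching through the entropy lost when two mutually
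singular measures are mixed \cite{RajalaSturm}.  Their theorem assumes convexity
along all geodesics, which we do not have.  We give a version of their mechanism
that uses only regular plans and is phrased in terms of conditional entropy.

For random variables $Y,Z$ with values in Polish spaces, let $H(Z\mid Y)$ be the
supremum of the conditional Shannon entropies $H(\mathcal A\mid Y)$ over finite
partitions $\mathcal A$ that are measurable with respect to $Z$.  We use two
classical facts \cite{Rokhlin}.  First, $H(Z\mid Y)=0$ if and only if $Z$ is almost
surely a Borel function of $Y$.  Second,
\begin{equation}\label{eq:triangle}
 H(Z\mid Y)\le H(Z\mid Y')+H(Y'\mid Y).
\end{equation}

\begin{proposition}\label{prop:deterministic}
Assume condition \textup{(b)} of Theorem~\ref{thm:B}, and let $\bpi$ be a regular
plan.  For every $a\in[0,1]$, the geodesic $\gamma$ is $\bpi$-almost surely a Borel
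function of $\gamma_a$.
\end{proposition}

\begin{proof}
Put $\mu_s=(e_s)_\#\bpi=\rho_s\mm$, $W=W_2(\mu_0,\mu_1)$, and
$F(s)=\Ent(\mu_s)-\frac K2W^2s^2$.  Condition (b), applied on subintervals, shows
that $F$ is convex.  It is also finite and lower semicontinuous, so it is
continuous on $[0,1]$.

Fix $t$ and $h>0$ with $[t-h,t+h]\subset[0,1]$.  Let $\mathcal A$ be a finite
partition of $\Geo(X)$ determined by $\gamma_t$, whose parts have masses $p_k>0$.
The normalized restrictions $\bpi^k$ of $\bpi$ to these parts are regular plans,
with marginals $\mu^k_s=\rho^k_s\mm$.  Given $\gamma_s=x$, the $k$-th part has
probability $p_k\rho^k_s(x)/\rho_s(x)$.  Consequently,
\begin{equation}\label{eq:mutual}
 \sum_kp_k\Ent(\mu^k_s)=\Ent(\mu_s)+H(\mathcal A)-H(\mathcal A\mid\gamma_s).
\end{equation}
Condition (b) gives
\[
 2\Ent(\mu^k_t)\le\Ent(\mu^k_{t-h})+\Ent(\mu^k_{t+h})-Kh^2\int\ell^2\d\bpi^k.
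\]
Average with the weights $p_k$, and use \eqref{eq:mutual} and
$H(\mathcal A\mid\gamma_t)=0$.  Taking the supremum over $\mathcal A$, we obtain
\begin{equation}\label{eq:second-difference}
 H(\gamma_t\mid\gamma_{t-h})\le F(t-h)+F(t+h)-2F(t).
\end{equation}

Let $a<b<1$ and $h=(b-a)/n$, with $n$ so large that $b+h\le1$.  Sum
\eqref{eq:second-difference} over $t=a+h,\ldots,a+nh$.  By \eqref{eq:triangle},
\[
 H(\gamma_b\mid\gamma_a)\le F(b+h)-F(b)-F(a+h)+F(a).
\]
The right-hand side tends to zero as $n\to\infty$.  Thus $\gamma_b$ is a function
of $\gamma_a$.  Reversing time gives the same for $0<b<a$.  A geodesic is determined
by its values at rational times in $(0,1)$, so the assertion follows.
\end{proof}

\subsection{Absolutely continuous marginals}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Proposition~\ref{prop:every} shows that (a) implies (b).  Under (c), two regular
geodesics with the same endpoints coincide, so (a) holds.  It remains to assume (b)
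and prove (c).  Fix $o\in X$ and absolutely continuous measures
$\mu_i=\rho_i\mm\in\Pp(X)$, $i=0,1$.  Call an optimal dynamical plan
\emph{$\sigma$-regular} if it is a countable convex combination of regular plans.

\textbf{Step 1. There is exactly one $\sigma$-regular plan.}
Let $\alpha$ be an optimal coupling of $\mu_0$ and $\mu_1$.  Split it according to
the integer part of
\[
 \rho_0(x)+\rho_1(y)+\dist(o,x)+\dist(o,y).
\]
This gives $\alpha=\sum_np_n\alpha_n$, where each $\alpha_n$ is an optimal coupling
with marginals in $\Pb(X)$.  Corollary~\ref{cor:regular} provides a regular plan
$\bpi_n$ between these marginals.  The plan $\sum_np_n\bpi_n$ has the same endpoint
marginals and cost as $\alpha$, so it is $\sigma$-regular.

Let $\bpi=\sum_np_n\bpi_n$ be any $\sigma$-regular plan, and fix $a\in[0,1]$.  The
normalized partial sums are regular plans.  By
Proposition~\ref{prop:deterministic}, under the $n$-th partial sum $\gamma$ is a
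function $G_n(\gamma_a)$.  The partial sums increase, so $G_{n+1}=G_n$ almost
everywhere for the time-$a$ marginal of the $n$-th one.  Hence $\gamma$ is a
function of $\gamma_a$ under $\bpi$ as well.

The average of two $\sigma$-regular plans from $\mu_0$ to $\mu_1$ is
$\sigma$-regular.  Its disintegration with respect to $e_0$ therefore consists of
Dirac masses, and the two plans are equal.  Denote the unique $\sigma$-regular plan
by $\bpi^*$.  Its marginals $\mu_t=\rho_t\mm$ are absolutely continuous, and each
$e_t$ is injective on a set of full $\bpi^*$-measure.

\textbf{Step 2. Uniqueness of the coupling.}
Let $\alpha$ be an optimal coupling and $E\subset X$ a Borel set.  Apply the
construction of Step~1 separately to the restrictions of $\alpha$ to $X\times E$
and to $X\times(X\setminus E)$.  We obtain finite measures $\bpi'$ and $\bpi''$
whose sum is $\sigma$-regular, and hence equal to $\bpi^*$.  The first is
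concentrated on $\{\gamma_1\in E\}$ and the second on its complement.  So $\bpi'$
is the restriction of $\bpi^*$ to $\{\gamma_1\in E\}$.  Comparing initial marginals
gives
\[
 \alpha(A\times E)=\bpi^*(\{\gamma_0\in A,\ \gamma_1\in E\})
 \qquad\text{for all Borel sets }A.
\]
Thus $\alpha=(e_0,e_1)_\#\bpi^*$, which proves (i).

\textbf{Step 3. Absolutely continuous barycenters.}
Let $\nu=\rho\mm\in\cI_t(\mu_0,\mu_1)$, and write $\nu=(e_t)_\#\bpi$ for an optimal
dynamical plan $\bpi$ from $\mu_0$ to $\mu_1$.  Split $\bpi$ according to the
integer part of
\begin{equation}\label{eq:size}
 \rho_0(\gamma_0)+\rho(\gamma_t)+\rho_1(\gamma_1)
 +\dist(o,\gamma_0)+\dist(o,\gamma_1).
\end{equation}
For each normalized piece, the marginals at times $0,t,1$ lie in $\Pb(X)$.  Join
them by two geodesics from Corollary~\ref{cor:regular}, concatenate, and sum over
the pieces.  The result is a $\sigma$-regular plan with time-$t$ marginal $\nu$.
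Hence $\nu=\mu_t$.

Now suppose that all marginals of $\bpi$ are absolutely continuous, and let
$\mu_0(A)>0$.  By Step~2, the normalized restrictions of $\bpi$ and $\bpi^*$ to
$\{\gamma_0\in A\}$ have the same endpoint marginals.  By the preceding paragraph,
they have the same marginal at every time.  Therefore
$(e_0,e_t)_\#\bpi=(e_0,e_t)_\#\bpi^*$ for all $t$.  So, for rational $t$, the point
$\gamma_t$ is the same function of $\gamma_0$ under both plans, and
$\bpi=\bpi^*$.  This proves (ii).

\textbf{Step 4. The pointwise inequality.}
Fix $t\in(0,1)$.  Let $E\subset\Geo(X)$ be a Borel set with $\bpi^*(E)>0$ on which
\eqref{eq:size}, with $\rho=\rho_t$, is bounded.  Since $e_s$ is essentially
injective, the time-$s$ marginal of $\bpi^*|_E/\bpi^*(E)$ has entropy
\[
 \frac1{\bpi^*(E)}\int_E\log\rho_s(\gamma_s)\d\bpi^*(\gamma)-\log\bpi^*(E),
 \qquad s\in\{0,t,1\}.
\]
These three numbers are finite.  Condition (b) for this plan says that
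\eqref{eq:pointwise} holds after integration over $E$.  As $E$ is arbitrary, (iii)
follows.
\end{proof}

\begin{remark}\label{rem:strict}
Multiply $\bpi^*$ by a bounded probability density and restrict it to a time
interval.  The result is again $\sigma$-regular, so it satisfies
\eqref{eq:pointwise} and, after integration, \eqref{eq:cd}.  This is the very
strict $\CD(K,\infty)$ condition of \cite{Schultz}.
\end{remark}

\subsection{First variation and strict convexity}

The following estimate is a finite-time form of the comparison between horizontal
and vertical derivatives in \cite{AGSRCD,GigliDifferential}.

\begin{lemma}\label{lem:variation}
Let $\bpi$ be a regular plan with marginals $\sigma_s$, and put
$L=W_2(\sigma_0,\sigma_1)$ and $\bar\sigma_s=s^{-1}\int_0^s\sigma_r\d r$.  Let
$\tau>0$, and let $u,g$ be Lipschitz on bounded sets.  Suppose that, for
$\bpi$-almost every $\gamma$,
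\begin{equation}\label{eq:touch}
 u(z)\le u(\gamma_0)+\frac{\dist^2(z,\gamma_1)-\ell(\gamma)^2}{2\tau}
 \qquad\text{for all }z\in X.
\end{equation}
Then, for $0<s<1$,
\begin{equation}\label{eq:variation}
 \int|\D u|^2\d\sigma_0\le\frac{L^2}{\tau^2},
 \qquad
 \frac1s\int g\d(\sigma_s-\sigma_0)
 \le\frac\tau2\int|\D(u-g)|^2\d\bar\sigma_s-(1-s)\frac{L^2}{2\tau}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:touch}, the ascending slope of $u$ at $\gamma_0$ is at most
$\ell(\gamma)/\tau$.  This gives the first inequality.  Taking $z=\gamma_s$ in
\eqref{eq:touch} gives
\[
 \int u\d(\sigma_0-\sigma_s)\ge(2s-s^2)\frac{L^2}{2\tau}.
\]
On the other hand, \eqref{eq:ug} and Young's inequality give
\[
 \int(u-g)\d(\sigma_0-\sigma_s)
 \le\frac{s\tau}2\int|\D(u-g)|^2\d\bar\sigma_s+\frac{sL^2}{2\tau}.
\]
Subtract and divide by $s$.
\end{proof}

\begin{proposition}\label{prop:strict}
Infinitesimal strict convexity implies first-order uniqueness.
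\end{proposition}

\begin{proof}
Use the notation of Definition~\ref{def:fou}, and put $W=W_2(\mu_0,\mu_1)$.  By
Kantorovich duality \cite[Theorem~5.10]{Villani}, there are bounded functions
$\varphi$ on $\supp\mu_0$ and $\psi$ on $\supp\mu_1$ with
$\psi(y)-\varphi(x)\le\dist^2(x,y)/2$, and with equality almost everywhere for
every optimal coupling.  Define
\[
 u(z)=\inf_{x\in\supp\mu_0}\Bigl(\varphi(x)+\frac{\dist^2(x,z)}{2t}\Bigr).
\]
This function is Lipschitz on bounded sets.  Let $\gamma$ be a geodesic from
$\supp\mu_0$ to $\supp\mu_1$ with
$\psi(\gamma_1)-\varphi(\gamma_0)=\ell(\gamma)^2/2$.  The inequality
$\dist^2(x,\gamma_1)\le\dist^2(x,\gamma_t)/t+\dist^2(\gamma_t,\gamma_1)/(1-t)$
gives
\[
 u(\gamma_t)\ge\psi(\gamma_1)-\frac{1-t}2\ell(\gamma)^2
 =\varphi(\gamma_0)+\frac{\dist^2(\gamma_0,\gamma_t)}{2t}.
\]
So the infimum defining $u(\gamma_t)$ is attained at $\gamma_0$.  It follows that
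\eqref{eq:touch} holds, with $\tau=t$, for any optimal dynamical plan from $\mu_0$
to $\mu_1$ once it is restricted to $[0,t]$ and reversed.

We may thus apply Lemma~\ref{lem:variation}, with $L=tW$, to
$\sigma_s=\mu_{t(1-s)}$ and to $\sigma^j_s=\mu^j_{t(1-s)}$.  Take $s_j=h_j/t$, so
that $\sigma^j_{s_j}=\sigma_{s_j}$.  For $\lambda>0$, use $g=\lambda f$ for
$\sigma^j$ and $g=-\lambda f$ for $\sigma$.  Adding the two estimates gives
\[
 \frac{\lambda}{h_j}\int f\d(\mu_t-\mu^j_t)
 \le\frac12\int|\D(u-\lambda f)|^2\d\bar\sigma^j_{s_j}
 +\frac12\int|\D(u+\lambda f)|^2\d\bar\sigma_{s_j}-(1-s_j)W^2.
\]
Both averaged measures are within $W_2$-distance $2h_jW$ of $\mu_t$.  They have a
common density bound and a common bounded support, so \eqref{eq:weak} applies.
Moreover, $\int|\D u|^2\d\mu_t\le W^2$ by \eqref{eq:variation}.  Therefore
\[
 \limsup_{j\to\infty}\frac1{h_j}\int f\d(\mu_t-\mu^j_t)
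 \le\int\frac{|\D(u+\lambda f)|^2+|\D(u-\lambda f)|^2-2|\D u|^2}{2\lambda}\d\mu_t.
\]
As $\lambda\downarrow0$, the right-hand side tends to zero by \eqref{eq:isc} and
dominated convergence.  The same argument applies to $-f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Combine Proposition~\ref{prop:strict} with Theorem~\ref{thm:B}.
\end{proof}

\begin{example}\label{ex:norm}
Every norm on $\R^n$, with Lebesgue measure, gives a $\CD(0,\infty)$ space
\cite{Villani}.  Suppose that the unit sphere contains a segment $[v,w]$ with
$v\ne w$.  The translation of a measure in $\Pb(\R^n)$ by $(v+w)/2$ is optimal, by
Jensen's inequality.  It can be carried out at constant velocity, or with velocity
$v$ until time $1/2$ and velocity $w$ afterwards.  These are different regular
geodesics.  So the conclusions of Theorem~\ref{thm:A} hold for a norm if and only
if the norm is strictly convex.
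\end{example}

\subsection{Limits of Finsler spaces}

Let $\Ch(f)=\frac12\int|\D f|^2\d\mm$ be the Cheeger energy.

\begin{corollary}\label{cor:limits}
Fix $K\in\R$ and $\Lambda\ge1$.  Let $(X,\dist,\mm)$ be a pointed measured Gromov
limit of $\CD(K,\infty)$ spaces on each of which
\begin{equation}\label{eq:clarkson}
 \Ch(g+f)+\Ch(g-f)\le2\Ch(g)+2\Lambda\Ch(f)\qquad\text{for all }f,g\in W^{1,2}.
\end{equation}
Then the conclusions of Theorem~\ref{thm:A} hold on $X$.
\end{corollary}

\begin{proof}
Under this convergence, $\CD(K,\infty)$ is stable and the Cheeger energies converge
in the sense of Mosco \cite[Theorems~4.9 and~6.8]{GigliMondinoSavare}.  Choose
recovery sequences for $f$ and $g$, and apply the lower limit inequality to their
sum and difference.  This gives \eqref{eq:clarkson} on $X$.  Replacing $f$ by
$\lambda f$ shows that the quotient in \eqref{eq:isc} has integral at most
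$4\Lambda\lambda\Ch(f)$.  The quotient is nonnegative and monotone in $\lambda$, so
it tends to zero almost everywhere.
\end{proof}

A complete reversible Finsler manifold with weighted Ricci curvature
$\mathrm{Ric}_\infty\ge K$ satisfies $\CD(K,\infty)$ \cite{Ohta}.  It satisfies
\eqref{eq:clarkson} if its dual norms obey
$F^*(\xi+\eta)^2+F^*(\xi-\eta)^2\le2F^*(\xi)^2+2\Lambda F^*(\eta)^2$.  The
corollary applies to limits of such manifolds, with no bound on their dimension.

\section{Essential non-branching}\label{sec:enb}

A singular barycenter need not be a limit of barycenters of finite entropy, so the
argument of Proposition~\ref{prop:every} does not reach it.  We replace the
constraint $\cE=0$ by a penalty.  As in \cite{HanLiu}, the singular barycenter can
then be approximated by measures whose entropy is multiplied by a small weight.

In this section the hypotheses of Theorem~\ref{thm:C} are in force, and we
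normalize $\mm(X)=1$.  Thus $\Ent\ge0$.  Since $q>1$, \eqref{eq:smooth} implies
\eqref{eq:isc}, and Theorem~\ref{thm:A} is available.  Let $D$ be the diameter of
$X$.  Fix $\mu_0,\mu_1\in\Pb(X)$, $t\in(0,1)$, and a $1$-Lipschitz function $f$.
Put $\tau_0=t$ and $\tau_1=1-t$.  For $0<a\le1$ and $\varepsilon>0$, consider
\[
 G_{a,\varepsilon}(\sigma)=\cE(\sigma)+a\int f\d\sigma+\varepsilon\Ent(\sigma),
 \qquad\sigma\in\cP(X),
\]
with $\cE$ as in \eqref{eq:excess}.

\subsection{Penalized barycenters}

The next lemma is the usual optimality system for barycenters with an entropy
penalty; compare \cite{CarlierEichingerKroshnin}.

\begin{lemma}\label{lem:saddle}
The functional $G_{a,\varepsilon}$ has a minimizer
$\sigma_{a,\varepsilon}=\rho\mm$ with the following property.  For $i=0,1$, there
is an optimal pair of Kantorovich potentials $(u_i,\psi_i)$ from
$\sigma_{a,\varepsilon}$ to $\mu_i$ for the cost $\dist^2/(2\tau_i)$, such that
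$u_i$ is $(D/\tau_i)$-Lipschitz and
\begin{equation}\label{eq:gibbs}
 \varepsilon\log\rho+u_0+u_1+af\quad\text{is constant}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $o\in X$.  Let $\mathcal K$ be the set of quadruples
$k=(u_0,\psi_0,u_1,\psi_1)$ such that, for $i=0,1$, the functions $u_i,\psi_i$ are
$(D/\tau_i)$-Lipschitz and
\[
 u_i(o)=0,\qquad|\psi_i|\le\frac{2D^2}{\tau_i},\qquad
 u_i(x)+\psi_i(y)\le\frac{\dist^2(x,y)}{2\tau_i}\quad\text{for all }x,y\in X.
\]
This set is convex and compact in the uniform norm.  By Kantorovich duality,
$G_{a,\varepsilon}(\sigma)=\max_{k\in\mathcal K}L(\sigma,k)$, where
\[
 L(\sigma,k)=\int(u_0+u_1+af)\d\sigma+\varepsilon\Ent(\sigma)
 +\sum_{i=0}^1\int\psi_i\d\mu_i-\frac12W_2^2(\mu_0,\mu_1).
\]
For fixed $k$, the unique minimizer of $L(\cdot,k)$ on $\cP(X)$ has density
proportional to $e^{-(u_0+u_1+af)/\varepsilon}$.  All these densities are bounded
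by one constant $C$.

On the compact convex set $\{\sigma\in\cP(X):\sigma\le C\mm\}$, the function $L$ is
finite, convex, and lower semicontinuous in $\sigma$.  It is affine and continuous
in $k$.  Sion's minimax theorem \cite{Sion} gives a saddle point $(\sigma,k)$.
Then $\sigma$ satisfies \eqref{eq:gibbs} and minimizes $L(\cdot,k)$ on all of
$\cP(X)$.  Also $L(\sigma,k)=G_{a,\varepsilon}(\sigma)$, so both pairs of
potentials are optimal.  Finally,
$G_{a,\varepsilon}(\sigma)\le L(\sigma',k)\le G_{a,\varepsilon}(\sigma')$ for every
$\sigma'$.
\end{proof}

Han and Liu pass from an entropy inequality to a bound on the parallelogram defect
\cite[Section~3.2]{HanLiu}.  The next estimate goes in the opposite direction.

\begin{proposition}[Entropy of the penalized barycenter]\label{prop:entropy}
Let $c_0=\max_i\Ent(\mu_i)+K_-D^2/2$.  There is a constant $C_1$, depending only on
$\Lambda,q,D,t$, such that
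\begin{equation}\label{eq:entropy}
 \Ent(\sigma_{a,\varepsilon})\le c_0+C_1\frac{a^q}{\varepsilon}.
\end{equation}
\end{proposition}

\begin{proof}
Write $\sigma=\sigma_{a,\varepsilon}=\rho\mm$ and $g=(u_0+u_1+af)/2$.  By
\eqref{eq:gibbs}, $g+\frac\varepsilon2\log\rho$ is constant, and in particular
$\sigma\in\Pb(X)$.  Fix $i\in\{0,1\}$, and let $(\sigma_s)$ be a geodesic from
$\sigma$ to $\mu_i$ given by Corollary~\ref{cor:regular}.  Jensen's inequality and
\eqref{eq:cd} give
\[
 \int\log\rho\d\sigma_s\le\Ent(\sigma_s)\le(1-s)\Ent(\sigma)+sc_0.
\]
Hence
\[
 \frac\varepsilon2\bigl(\Ent(\sigma)-c_0\bigr)\le\frac1s\int g\d(\sigma_s-\sigma).
\]
Optimality of $(u_i,\psi_i)$ implies \eqref{eq:touch} with $u=u_i$ and
$\tau=\tau_i$.  Apply Lemma~\ref{lem:variation}, and let $s\downarrow0$ using
\eqref{eq:weak}.  We obtain
\begin{equation}\label{eq:one-side}
 \frac\varepsilon{\tau_i}\bigl(\Ent(\sigma)-c_0\bigr)
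 \le\int\bigl(|\D(u_i-g)|^2-|\D u_i|^2\bigr)\d\sigma.
\end{equation}

Put $w=(u_0-u_1)/2$.  Then $u_0-g=w-af/2$ and $u_1-g=-(w+af/2)$.  Moreover,
$2|\D w|^2\le|\D u_0|^2+|\D u_1|^2$.  Adding the two inequalities
\eqref{eq:one-side} yields
\[
 \frac{\varepsilon\bigl(\Ent(\sigma)-c_0\bigr)}{t(1-t)}
 \le\int\Bigl(\bigl|\D(w+\tfrac a2f)\bigr|^2+\bigl|\D(w-\tfrac a2f)\bigr|^2
 -2|\D w|^2\Bigr)\d\sigma.
\]
We have $|\D w|\le D/(2t(1-t))$ and $|\D f|\le1$.  By \eqref{eq:smooth}, the
integrand is at most a constant times $a^q$.
\end{proof}

\subsection{Exclusion of singular barycenters}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Keep the notation above.  Let $\nu\in\cI_t(\mu_0,\mu_1)$ be arbitrary, and let
$\mu_t$ be the absolutely continuous barycenter from Theorem~\ref{thm:A}.  We show
that $\nu=\mu_t$.

\textbf{Step 1. Increasing the entropy weight.}
Put $V_a(\varepsilon)=\min G_{a,\varepsilon}$.  Use $\sigma_{a,\varepsilon}$ as a
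competitor for the weight $2\varepsilon$.  By \eqref{eq:entropy},
\[
 V_a(2\varepsilon)\le V_a(\varepsilon)+\varepsilon\Ent(\sigma_{a,\varepsilon})
 \le V_a(\varepsilon)+c_0\varepsilon+C_1a^q.
\]
Iteration gives, for every integer $n\ge0$,
\begin{equation}\label{eq:doubling}
 V_a(a^q)\le V_a(2^{-n}a^q)+(c_0+nC_1)a^q.
\end{equation}

\textbf{Step 2. Approximation of $\nu$.}
For $r>0$, let
\[
 \zeta_r=\int\frac{\mm|_{B_r(x)}}{\mm(B_r(x))}\d\nu(x).
\]
Then $W_2(\zeta_r,\nu)\le r$ and $\Ent(\zeta_r)\le S(r)$.  Since $\cE(\nu)=0$, we
have $\cE(\zeta_r)\le Dr/(t(1-t))$.  Let $n$ be the least integer with
$2^n\ge S(r)$.  Using $\zeta_r$ as a competitor gives
\[
 V_a(2^{-n}a^q)\le a\int f\d\nu+C_2r+a^q,
 \qquad C_2=1+\frac D{t(1-t)}.
\]
Together with \eqref{eq:doubling}, this yields
\begin{equation}\label{eq:value}
 \frac{V_a(a^q)}a\le\int f\d\nu+C_2\frac ra+C_3a^{q-1}\bigl(1+\log S(r)\bigr),
\end{equation}
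where $C_3$ does not depend on $a$ or $r$.

\textbf{Step 3. Passage to the limit.}
By \eqref{eq:volume}, choose $r_j\downarrow0$ with $r_j^{q-1}\log S(r_j)\to0$.  Fix
$\kappa>0$.  For large $j$, put $a_j=r_j/\kappa\le1$ and
$\sigma_j=\sigma_{a_j,a_j^q}$.  Since $\Ent\ge0$, \eqref{eq:value} gives
\[
 \frac{\cE(\sigma_j)}{a_j}+\int f\d\sigma_j\le\int f\d\nu+C_2\kappa+o(1).
\]
In particular $\cE(\sigma_j)\to0$.  By \eqref{eq:entropy}, we also have
$\Ent(\sigma_j)\le c_0+C_1$.  Every limit point of $(\sigma_j)$ is therefore an
element of $\cI_t(\mu_0,\mu_1)$ with finite entropy.  By Theorem~\ref{thm:A}(ii),
it equals $\mu_t$.  Hence
\[
 \int f\d\mu_t\le\int f\d\nu+C_2\kappa.
\]
Since $\kappa>0$ and the $1$-Lipschitz function $f$ are arbitrary, $\nu=\mu_t$.

\textbf{Step 4. General endpoints.}
An optimal dynamical plan $\bpi$ with absolutely continuous endpoints is a
countable convex combination of optimal dynamical plans with endpoints in
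$\Pb(X)$.  By Step~3, all its marginals are absolutely continuous.  Thus
$\bpi=\bpi^*$ by Theorem~\ref{thm:A}(ii).  This plan is concentrated on a set where
$e_0$ is injective, which proves essential non-branching.  Integrating
\eqref{eq:pointwise} gives \eqref{eq:cd} along the unique geodesic between two
measures of finite entropy.  So $\CD(K,\infty)$ holds in the strong sense.
\end{proof}

\end{document}
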